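\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{alg}[theorem]{Algorithm}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\NP}{\textup{\textsc{NP}}}
\newcommand{\ExpTime}{\textup{\textsc{ExpTime}}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\score}{\operatorname{sc}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\univ}{[\forall]}

\title{Satisfiability in Game Logic is $\Pi_2^p$-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

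\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of Parikh's game logic over its standard semantics
of monotone neighbourhood models: satisfiability is $\Pi_2^p$-complete. The
same holds for the full monotone $\mu$-calculus, with or without global
assumptions. The previous bounds were \NP-hardness and membership in \ExpTime,
with membership in \NP{} known for an alternation-free fragment. The upper
bound comes from a type elimination procedure that works with polynomially many
types and is driven by one-step satisfiability checks. To handle alternating
fixpoints, we show that a trace graph of width two can be pruned to a forest,
one step at a time, without losing the existence of a violating trace. We
further show that satisfiability is \NP-complete at every fixed alternation
depth. Finally, adding the universal modality makes the full logics
$\Sigma_3^p$-complete.
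\end{abstract}

\section{Introduction}\label{sec:intro}

Propositional dynamic logic (PDL) describes what programs can do, and Parikh's
\emph{game logic}~\cite{Parikh85} describes what a player can enforce. It adds
to PDL a \emph{dual} operator, which exchanges the roles of the two players,
and it replaces transition relations with monotone neighbourhood structures.
Nesting iteration with its dual produces fixpoints of unbounded alternation
depth, enough to define the winning regions of parity games~\cite{Berwanger03}.
Game logic is a fragment of the \emph{monotone $\mu$-calculus}, and translations
into $\mu$-calculi show that its satisfiability problem is decidable, in fact
in \ExpTime~\cite{Parikh85,Pauly01,PaulyParikh03}.

This bound has lacked a matching lower bound. The \ExpTime-hardness proof for
PDL~\cite{FischerLadner79} needs a box that distributes over conjunction, and
monotone modal logic without fixpoints is only \NP-complete~\cite{Vardi89}.
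Hausmann and Schr\"oder~\cite{HausmannSchroder20} extended the \NP{} bound to an
alternation-free fragment of the monotone $\mu$-calculus. For game logic as
Parikh defined it, the gap between \NP{} and \ExpTime{} has, to the best of our
knowledge, remained open. We close it by proving that satisfiability is
$\Pi_2^p$-complete, both for game logic and for the monotone $\mu$-calculus.

Our algorithm resembles the method that Kupke, Pattinson and
Schr\"oder~\cite{KPS} use for fixpoint-free arithmetic modal logics. They
decide satisfiability under global assumptions by type elimination, where a
type is discarded if it fails a semantic \emph{one-step satisfiability} check
against the types still available as successors. In their main examples, this
check is cheap because Carath\'eodory-type theorems show that few successors
suffice. Monotone modalities have a complementary sparsity property: each
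successor needs to serve only two modal formulae. Polynomially many types
therefore suffice, and the one-step check is in \NP.

In the presence of least fixpoints, types can no longer be eliminated one after
another. A type may be unsatisfiable because it postpones an obligation
forever, so the reasons for elimination may form cycles. Whether a cycle is a
valid reason depends on the \emph{traces} of formulae along it. Traces split and
merge, and the usual way to track them is an exponential determinization. Our
main technical observation (Lemma~\ref{lem:greedy}) is that with two formulae
per step, each formula can be assigned a single predecessor, without looking
ahead, in such a way that a violating trace survives if there was one. As a
result, every unsatisfiable formula has an elimination certificate of polynomial
size whose local correctness is a co\NP{} property.

We complement this with a $\Pi_2^p$ lower bound that uses a single atomic game
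and only Boolean tests. Unbounded alternation is needed for hardness, as we show
that each fixed alternation depth remains in \NP. With the universal modality,
the complexity rises to $\Sigma_3^p$.

\paragraph{Organization.}
Section~\ref{sec:prelims} collects facts on infinite games, and
Section~\ref{sec:logic} introduces the logics. Section~\ref{sec:oss} defines
types and the one-step check. The upper bounds are proved in
Section~\ref{sec:elim} and the lower bound in Section~\ref{sec:lower}.
Section~\ref{sec:univ} treats the universal modality.

\paragraph{Related Work.}
The closest earlier result is that of Hausmann and
Schr\"oder~\cite{HausmannSchroder20}. They already exploit the fact that only
two formulae survive a modal step, and obtain satisfiability games in which the
model builder has polynomially many positions. We adopt this idea. Their games
are B\"uchi games, which suffice in the absence of alternation. For unrestricted
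alternation, the generic tableau method for coalgebraic
$\mu$-calculi~\cite{CirsteaEA11} again gives \ExpTime.

Type elimination is due to Pratt~\cite{Pratt79}, and we use traces as in the
games of Niwi\'nski and Walukiewicz~\cite{NW96}. Pruning a run graph by choosing
best predecessors is familiar for B\"uchi conditions from Muller and
Schupp~\cite{MullerSchupp95}. Our weights are a lexicographic form of those that
reduce parity to mean payoff~\cite{Jurdzinski98}, and resolving nondeterminism
during play is the idea behind good-for-games automata~\cite{HP06}. Positional
strategies serve as certificates as in the \NP{} bound for Rabin
games~\cite{EJ99}.

The lower bound combines two known devices with a propositional satisfiability
test. One is the expression of parity conditions by nested
iteration~\cite{Berwanger03}. The other is the encoding of truth assignments by
two parity conditions, with which Chatterjee, Henzinger and
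Piterman~\cite{CHP07} prove generalized parity games co\NP-hard.

\section{Preliminaries}\label{sec:prelims}

For a bounded infinite sequence $q$ of natural numbers, $\tp(q)$ denotes the
largest number that occurs infinitely often in~$q$. Games are played by two
players on directed graphs, and a player who has to move but cannot loses. A
strategy is \emph{positional} if it depends only on the current position. In a
\emph{parity game}, positions carry priorities from a finite set of natural
numbers, and a designated player wins an infinite play iff the top of its
priorities is even. We use the following standard results.

\begin{fact}\label{fact:games}
\begin{enumerate}
\item\label{it:parity} Parity games on arbitrary graphs are determined, and each
player has a positional strategy that wins from all of that player's winning
positions~\cite{EJ91,Zielonka98}.
\item\label{it:rabin} Let the moves of a game on a finite graph be coloured with
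tuples of natural numbers of a fixed length, and let one player's objective be
that some coordinate has odd top. This is a Rabin condition, so the game is
determined, and if this player wins from a given position, then he has a
positional winning strategy~\cite{Klarlund94,Zielonka98}.
\item\label{it:lar} If in the same situation the other player wins, then she has
a winning strategy whose memory is updated by reading colours and has at most
$(N+1)!$ states, where $N$ is the number of colours~\cite{GH82}.
\end{enumerate}
\end{fact}

\noindent
Recall that $\Sigma_2^p=\NP^{\NP}$, that $\Pi_2^p$ consists of the complements
of problems in $\Sigma_2^p$, and that $\Sigma_3^p=\NP^{\Sigma_2^p}$. Truth of
quantified Boolean formulae is $\Pi_2^p$-complete for the prefix class
$\forall^*\exists^*$ and $\Sigma_3^p$-complete for
$\exists^*\forall^*\exists^*$~\cite{Wrathall76}.

\section{Game Logic}\label{sec:logic}

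The \textbf{syntax} of game logic has formulae $\phi$ and games $\gamma$, built
from propositional atoms $p$ and atomic games~$g$:
\[
\phi ::= p\mid\bot\mid\neg\phi\mid\phi\lor\phi\mid\dia\gamma\phi,
\qquad
\gamma ::= g\mid\phi?\mid\gamma;\gamma\mid\gamma\cup\gamma\mid\gamma^*\mid\gamma^d .
\]
The players are called Angel and Demon, and $\dia\gamma\phi$ says that Angel can
enforce $\phi$ in~$\gamma$.

The \textbf{semantics} is given by \emph{models}, which consist of a non-empty
set $W$ of states, a set $\Sem p\subseteq W$ for each atom, and a monotone map
$E_g\colon\Pow W\to\Pow W$ for each atomic game. The \emph{dual} of a map
$E\colon\Pow W\to\Pow W$ is $E^d(U)=W\setminus E(W\setminus U)$. Boolean
connectives have their usual meaning,
$\Sem{\dia\gamma\phi}=\Sem\gamma(\Sem\phi)$, and
\begin{align*}
\Sem g&=E_g, & \Sem{\phi?}(U)&=\Sem\phi\cap U, &
\Sem{\gamma;\delta}&=\Sem\gamma\circ\Sem\delta,\\
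\Sem{\gamma^d}&=\Sem\gamma^d, &
\Sem{\gamma\cup\delta}(U)&=\Sem\gamma(U)\cup\Sem\delta(U), &
\Sem{\gamma^*}(U)&=\mu Z.\,U\cup\Sem\gamma(Z).
\end{align*}
We write $\gamma\cap\delta=(\gamma^d\cup\delta^d)^d$,
$\gamma^\times=((\gamma^d)^*)^d$ and $\phi!=(\phi?)^d$. Thus
$\Sem{\gamma^\times}(U)=\nu Z.\,U\cap\Sem\gamma(Z)$ and
$\Sem{\phi!}(U)=\Sem{\neg\phi}\cup U$.

The \emph{monotone $\mu$-calculus} is interpreted over the same models. Its
formulae are built from literals, $\top$, $\bot$ and fixpoint variables using
$\land$, $\lor$, $\mu$, $\nu$, and modalities $\dia g$ and $[g]$ interpreted by
$E_g$ and $E_g^d$.

\begin{definition}
A formula $\phi$ is \emph{satisfiable under the global assumption $\psi$} if
some model has $\Sem\psi=W$ and $\Sem\phi\neq\emptyset$. Plain satisfiability is
the case $\psi=\top$.
\end{definition}

\noindent
We treat both logics at once by presenting formulae as graphs,
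following~\cite{KMV22}.

\begin{definition}
A \emph{parity formula} is a finite directed graph with vertex set $V$ and a
priority map $\Omega\colon V\to\mathbb N$, written in unary. Each vertex has a
label: $\top$, $\bot$, $p$ or $\neg p$ (no children); $\lor$ or $\land$ (at least
one child); or $\dia g$ or $[g]$ (exactly one child).

The \emph{evaluation game} in a model has main positions $(v,w)\in V\times W$,
of priority $\Omega(v)$. If $v$ has no children, Angel wins iff its label is
true at~$w$. At a $\lor$-vertex Angel, and at a $\land$-vertex Demon, picks a
child $v'$ and moves to $(v',w)$. At a $\dia g$-vertex with child $v'$, Angel
picks $U\subseteq W$ with $w\in E_g(U)$; then Demon picks $w'\in U$ and moves to
$(v',w')$. The same happens at a $[g]$-vertex, with $E_g^d$ in place of~$E_g$.
Intermediate positions have priority~$0$, and Angel wins the infinite plays with
even top. The vertex $v$ \emph{holds} at $w$ if Angel wins from $(v,w)$.
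\end{definition}

\noindent
To translate game logic, first push negations and duals inwards, using $\land$,
$\cap$, ${}^\times$ and~$!$. Then define, for a game $\gamma$ and a
\emph{continuation} vertex $v$, a vertex $\gamma\triangleright v$ by the
following clauses.
\begin{itemize}
\item $g\triangleright v$ and $g^d\triangleright v$ are a $\dia g$-vertex and a
$[g]$-vertex, respectively, with child~$v$.
\item $\phi?\triangleright v$ is a $\land$-vertex whose children are $v$ and the
vertex for $\phi$. Dually, $\phi!\triangleright v$ is a $\lor$-vertex whose
children are $v$ and the vertex for~$\neg\phi$.
\item $(\gamma;\delta)\triangleright v$ is
$\gamma\triangleright(\delta\triangleright v)$.
\item $(\gamma\cup\delta)\triangleright v$ is a $\lor$-vertex with children
$\gamma\triangleright v$ and $\delta\triangleright v$. For $\cap$, use a
$\land$-vertex.
\item $\gamma^*\triangleright v$ is a $\lor$-vertex $h$ with children $v$ and
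$\gamma\triangleright h$. For ${}^\times$, use a $\land$-vertex. We call $h$ an
\emph{iteration vertex}.
\end{itemize}
The vertex for $\dia\gamma\phi$ is $\gamma\triangleright v$, where $v$ is the
vertex for $\phi$; Boolean connectives become vertices with the same label. An
iteration vertex gets the least priority that is odd for ${}^*$, even for
${}^\times$, and at least as large as all priorities in its body. Other vertices
get priority~$0$. So Angel wins an infinite play iff the outermost iteration
vertex visited infinitely often comes from~${}^\times$.

\begin{fact}[\cite{Pauly01,HKMV17,KMV22}]\label{fact:translation}
The vertex for a game logic formula $\phi$ holds exactly on $\Sem\phi$. Formulae
of the monotone $\mu$-calculus likewise translate in polynomial time into
equivalent parity formulae. In both cases, the largest priority is bounded in
terms of the alternation depth.
\end{fact}

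\noindent
This is the usual game semantics of nested fixpoints. For game logic,
alternation depth counts alternations between ${}^*$ and ${}^\times$ in nested
iterations.

\section{One-Step Satisfiability}\label{sec:oss}

In this section and the next, we fix a parity formula with two distinguished
vertices, the target $v_0$ and the global assumption $v_G$. We call the
\emph{input satisfiable} if there is a model in which $v_G$ holds everywhere and
$v_0$ holds somewhere. Let $K$ be the least even number greater than all
priorities.

For a state $w$, the sets $U$ with $w\in E_g(U)$ form an upward closed family.
The following well-known criterion~\cite{Vardi89} says when one layer of
modalities can be satisfied by such a family.

\begin{lemma}\label{lem:pairs}
Let $(A_i)_{i\in I}$ and $(B_j)_{j\in J}$ be families of subsets of $W$. There
is an upward closed $\mathcal N\subseteq\Pow W$ that contains every $A_i$ and no
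$W\setminus B_j$ iff $A_i\cap B_j\neq\emptyset$ for all $i,j$.
\end{lemma}
\begin{proof}
If $A_i\cap B_j=\emptyset$, then $A_i\subseteq W\setminus B_j$, so there is no
such $\mathcal N$. Otherwise, let $\mathcal N$ consist of the sets that contain
some~$A_i$.
\end{proof}

\noindent
So it suffices to provide one successor for each pair consisting of a diamond
and a box. We next describe the propositional reasoning that takes place between
two modal steps.

\begin{definition}\label{def:choice}
A \emph{local choice} $c=(H,f)$ consists of a set $H\subseteq V$ and a map $f$
that assigns a child in $H$ to each $\lor$-vertex in $H$, such that:
\begin{enumerate}
\item $v_G\in H$, and all children of $\land$-vertices in $H$ are in $H$;
\item $H$ contains no $\bot$-vertex and no two vertices labelled $p$ and
$\neg p$;
\item\label{it:cycle} the \emph{local graph} on $H$, whose edges are given by
$f$ at $\lor$-vertices and lead to all children at $\land$-vertices, has no
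cycle whose largest priority is odd.
\end{enumerate}
For $a,m\in H$, we say that $a$ is \emph{$q$-linked} to $m$ if $q=K$, or if the
local graph has a path from $a$ to $m$ whose largest priority is $q$. The path
may have length $0$, and its endpoints count. A \emph{matching pair} consists of
a $\dia g$-vertex and a $[g]$-vertex in $H$, for the same~$g$.
\end{definition}

\noindent
Links of priority $K$ are always available. They stand for abandoning one trace
and starting another, for instance at the global assumption.

\begin{definition}\label{def:type}
A \emph{type} is a tuple $\Gamma=(a_1,a_2,r_1,r_2)\in V^2\times\{0,\dots,K\}^2$.
The \emph{initial type} is $\Gamma_0=(v_0,v_0,0,0)$. A local choice $c=(H,f)$ is
a local choice \emph{for} $\Gamma$ if $a_1,a_2\in H$. A \emph{challenge} to $c$
at $\Gamma$ consists of
\begin{itemize}
\item a matching pair, listed in either order as $m_1,m_2$;
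\item \emph{sources} $(i_1,i_2)\in\{(1,2),(1,1),(2,2)\}$;
\item numbers $q_1,q_2$ such that $a_{i_j}$ is $q_j$-linked to $m_j$ for
$j=1,2$.
\end{itemize}
It is \emph{straight} if $(i_1,i_2)=(1,2)$, and a \emph{fork} otherwise. Writing
$b_j$ for the child of $m_j$, the challenge induces the \emph{transition}
$(\Gamma,d,\Delta)$ with \emph{colour} $d=(d_0,d_1,d_2)$ given by
\[
\begin{array}{lll}
\text{straight:} & d=(0,q_1,q_2), &
\Delta=(b_1,b_2,\max(r_1,q_1),\max(r_2,q_2)),\\[2pt]
\text{fork with } i_1=i_2=i: & d=(r_i,K,K), & \Delta=(b_1,b_2,q_1,q_2).
\end{array}
\]
We write $\Tr(\Gamma,c)$ for the set of transitions induced by challenges to $c$
at~$\Gamma$.
\end{definition}

\noindent
A type thus holds two formulae, and $r_j$ records the largest priority that the
$j$-th formula has met since the last fork. There are at most $|V|^2(K+1)^2$
types and $(K+1)^3$ colours, so there are polynomially many transitions.

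In~\cite{KPS}, the one-step check is made relative to a set of available
successor types. Since priorities matter here, we constrain transitions instead.

\begin{definition}
Let $\Gamma$ be a type and $F$ a set of transitions, thought of as forbidden.
The pair $(\Gamma,F)$ is \emph{one-step satisfiable} if there is a local choice
$c$ for $\Gamma$ such that $\Tr(\Gamma,c)\cap F=\emptyset$.
\end{definition}

\begin{lemma}\label{lem:oss}
One-step satisfiability is in \NP.
\end{lemma}
\begin{proof}
Guess $c$. Condition~\ref{it:cycle} of Definition~\ref{def:choice} and the
existence of $q$-links are reachability questions in the part of the local graph
with priorities at most $q$, for the various $q$. So we can verify $c$ and list
its polynomially many challenges in polynomial time.
\end{proof}

\section{Type Elimination}\label{sec:elim}

We call an infinite sequence of transitions \emph{bad} if at least one of the
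three coordinates of its colours has odd top.

\begin{definition}\label{def:elim}
An \emph{elimination} is a pair $(S,F)$, where $S$ is a set of types containing
$\Gamma_0$ and $F$ is a set of transitions between types in $S$, such that
\begin{enumerate}
\item[(E1)] $(\Gamma,F)$ is not one-step satisfiable for any $\Gamma\in S$;
\item[(E2)] every infinite path of transitions in $F$ is bad.
\end{enumerate}
\end{definition}

\noindent
Classical type elimination corresponds to the case where $F$ is acyclic: each
type is discarded because it would need a successor that was discarded earlier.
Condition~(E2) admits cycles as well.

\begin{example}
Consider $\dia{g^*}p\land\dia{(g^d)^\times}\neg p$, with iteration vertices $h$
of priority $1$ and $h'$ of priority~$0$. A local choice for
$\Gamma=(h,h',1,0)$ contains $\neg p$ and $g^d\triangleright h'$, so at $h$ it
must pick $g\triangleright h$. These two modal vertices admit a straight
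challenge that induces $(\Gamma,(0,1,0),\Gamma)$. This loop is bad, so it can
serve as the reason for eliminating~$\Gamma$.
\end{example}

\begin{alg}\label{alg:elim} (Recognize unsatisfiable inputs.)
\begin{enumerate}
\item Guess a set $S$ of types containing $\Gamma_0$ and a set $F$ of
transitions between them.
\item Check (E1) by one oracle call for each $\Gamma\in S$.
\item Check (E2), and accept if both checks succeed.
\end{enumerate}
\end{alg}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:elim} runs in nondeterministic polynomial time with an \NP{}
oracle.
\end{lemma}
\begin{proof}
The guess has polynomial size, and Lemma~\ref{lem:oss} covers the second step.
For a triple $e$ of even numbers at most $K$, let $F_e$ consist of the
transitions in $F$ whose colour is at most $e$ in each coordinate. Then (E2)
fails iff for some $e$, some strongly connected component of $F_e$ contains, for
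each $j\in\{0,1,2\}$, a transition with $d_j=e_j$. This can be tested in
polynomial time.
\end{proof}

\noindent
We prove correctness using the \emph{elimination game} between Builder and
Refuter, which starts at $\Gamma_0$. At a type $\Gamma$, Builder picks a local
choice $c$ for $\Gamma$. At $(\Gamma,c)$, Refuter picks a challenge, and play
continues at the target of the induced transition. Refuter wins an infinite play
iff its sequence of transitions is bad. Giving Builder's moves the colour
$(0,0,0)$, we see that Fact~\ref{fact:games}.\ref{it:rabin} applies.

\begin{lemma}\label{lem:certificate}
Refuter wins the elimination game iff there is an elimination.
\end{lemma}
\begin{proof}
Given an elimination $(S,F)$, Refuter always picks a challenge whose transition
is in $F$. By~(E1) he can do so forever, and by~(E2) he wins.

Conversely, let $\sigma$ be a positional winning strategy for Refuter. Let $S$
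and $F$ consist of the types and transitions that occur in plays consistent with
$\sigma$. Since $\sigma$ answers every local choice for every $\Gamma\in S$,
(E1) holds. Each transition $(\Gamma,d,\Delta)\in F$ is induced by
$\sigma(\Gamma,c)$ for some $c$. As $\sigma$ is positional, every infinite path
in $F$ is therefore a tail of the transition sequence of a play consistent with
$\sigma$. Hence it is bad.
\end{proof}

\subsection{Traces}

Consider an infinite play. We mark the data of round $t\ge0$ with a superscript
$t$. The \emph{trace graph} of the play has nodes $(t,j)$ for $t\ge0$ and
$j\in\{1,2\}$; the two nodes with first component $t$ form \emph{layer}~$t$. It
has an edge of priority $q$ from $(t,i)$ to $(t+1,j)$ whenever $a_i^t$ is
$q$-linked to $m_j^t$ in $c^t$, so parallel edges may occur.

The challenge in round $t$ \emph{selects} one edge into each node $(t+1,j)$,
namely the one from $(t,i_j^t)$ with priority $q_j^t$. The selected edges form
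an infinite, finitely branching forest with two roots, so by K\H{o}nig's lemma
they contain an infinite path. An \emph{odd path} is an infinite path whose edge
priorities have odd top. Since every path extends backwards to layer~$0$ along
selected edges, we may assume that odd paths start there.

\begin{lemma}\label{lem:colours}
Refuter wins an infinite play iff its trace graph has an odd path of selected
edges.
\end{lemma}
\begin{proof}
Suppose that there are finitely many forks. Then there are exactly two infinite
selected paths from layer $0$, and they eventually run through the nodes $(t,1)$
and $(t,2)$, respectively. Their priorities are eventually given by $d_1$ and
$d_2$, while $d_0$ is eventually~$0$. The claim follows.

Suppose that there are infinitely many forks. Then $d_1$ and $d_2$ have top $K$,
which is even. An infinite selected path $\beta$ from layer $0$ must pass
through the source of every fork. Let $s<t$ be consecutive fork rounds, and let
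$(t,i)$ be the source of the later fork. Between layers $s$ and $t$, the path
$\beta$ takes the selected edges into $(s+1,i),\dots,(t,i)$. Their largest
priority is $r_i^t$, which is $d_0^t$. Since $d_0=0$ in straight rounds, $d_0$
and $\beta$ have the same top.
\end{proof}

\noindent
The colours therefore see only selected edges, whereas a model requires that
there is no odd path at all. Refuter can close this gap by selecting edges
greedily.

Order $\mathbb Z^{\{0,\dots,K\}}$ lexicographically, with coordinate $K$ most
significant. This order is total and compatible with addition. Let $\wt(q)$ be
the $q$-th unit vector if $q$ is odd, and its negative if $q$ is even. The
\emph{weight} of a finite path is the sum of $\wt(q)$ over its edge
priorities~$q$. The \emph{score} $\score(t,j)$ is the largest weight of a path
from layer $0$ to $(t,j)$. Thus $\score(0,j)=0$, and $\score(t+1,j)$ is the
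maximum of $\score(t,i)+\wt(q)$ over the edges of priority $q$ from a node
$(t,i)$ to $(t+1,j)$.

A challenge is \emph{greedy} if both selected edges attain this maximum. This
depends only on the play so far. Every matching pair admits a greedy challenge:
choose a maximizing source and link for each of its two vertices, and if the
sources differ, list the vertex with source $1$ first.

\begin{lemma}[Greedy selection]\label{lem:greedy}
If all challenges in an infinite play are greedy and the trace graph has an odd
path, then it has an odd path of selected edges.
\end{lemma}
\begin{proof}
Let $\tau_0,\tau_1,\dots$ be the nodes of an odd path, with edge priorities
$p_0,p_1,\dots$ and top $q$. Put $z_t=\score(\tau_t)$, so that
\[
z_{t+1}\ge z_t+\wt(p_t).
\]
This inequality is preserved when we truncate vectors to the coordinates
$q,\dots,K$. For large $t$ we have $p_t\le q$, so the truncation of $\wt(p_t)$
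is zero if $p_t<q$ and positive if $p_t=q$. The truncations of the $z_t$ are
therefore eventually non-decreasing and not eventually constant. Let $e\ge q$ be
the largest coordinate of $z_t$ that is not eventually constant. Then
\begin{equation}\label{eq:growth}
\text{all coordinates of $z_t$ above $e$ are bounded, and coordinate $e$ tends
to $+\infty$.}
\end{equation}

We claim that there is an infinite selected path $\beta_0,\beta_1,\dots$ such
that, for infinitely many $t$, the selected edge into $\tau_{t+1}$ starts at
$\beta_t$. If there are infinitely many forks, take any infinite selected path
from layer~$0$. In a fork round $t$, both selected edges start at the same node,
and this node must be $\beta_t$. If there are finitely many forks, then two
infinite selected paths cover all nodes from some layer on. One of them
satisfies $\beta_{t+1}=\tau_{t+1}$ for infinitely many $t$, which proves the
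claim.

By greediness, the weight of a selected path from layer $0$ is the score of its
last node. So for the infinitely many $t$ given by the claim, $z_{t+1}$ is the
weight of $\beta_0,\dots,\beta_t$ plus the weight of one edge. In particular,
$z_{t+1}$ and the weight of $\beta_0,\dots,\beta_t$ differ by at most $1$ in
each coordinate. Coordinate $k$ of the latter counts the edges of priority $k$,
positively if $k$ is odd and negatively if $k$ is even.
By~\eqref{eq:growth}, each priority above $e$ occurs only finitely often on
$\beta$, while $e$ is odd and occurs infinitely often. So $\beta$ is an odd
path.
\end{proof}

\begin{rem}
The claim in the middle of this proof is where width two is used. It says that
the odd path comes within one selected edge of a single infinite branch
infinitely often. Scores are unbounded, but they occur only in the proof and are
not part of a type.
\end{rem}

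\subsection{Correctness}

We show that Builder wins exactly on the satisfiable inputs, treating the two
implications separately.

\begin{lemma}\label{lem:sound}
If the input is satisfiable, then Builder wins the elimination game.
\end{lemma}
\begin{proof}
Fix a model in which $v_G$ holds everywhere and $v_0$ holds at $w_0$. Let
$\sigma$ be a positional strategy for Angel in the evaluation game that wins
from all her winning positions. For a state $w$, let $H_w$ be the set of
vertices that hold at $w$, and let $f_w$ record the moves of $\sigma$ at the
$\lor$-vertices in $H_w$. Then $c_w=(H_w,f_w)$ is a local choice. In particular,
a cycle violating condition~\ref{it:cycle} would give a losing play consistent
with~$\sigma$.

In round $t$, Builder maintains a state $w_t$ at which $a_1^t$ and $a_2^t$ hold,
and she plays $c_{w_t}$. Suppose that Refuter's matching pair consists of a
$\dia g$-vertex and a $[g]$-vertex at which $\sigma$ picks the sets $U$ and
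$U'$. Then $w_t\in E_g(U)$ and $w_t\notin E_g(W\setminus U')$, so by
Lemma~\ref{lem:pairs} she can pick $w_{t+1}\in U\cap U'$. The children of both
vertices hold at $w_{t+1}$. Hence Builder can always move.

Suppose that she loses an infinite play. By Lemma~\ref{lem:colours}, its trace
graph has an odd path. As $K$ is even and maximal, a tail of this path avoids
priority~$K$. An edge of priority $q<K$ from $(t,i)$ to $(t+1,j)$ yields a
partial evaluation play from $(a_i^t,w_t)$ to $(a_j^{t+1},w_{t+1})$ that is
consistent with $\sigma$ and whose largest priority, omitting the last position,
is~$q$. Concatenating these along the tail gives a play with odd top that starts
at a winning position and is consistent with $\sigma$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:complete}
If Builder wins the elimination game, then the input is satisfiable.
\end{lemma}
\begin{proof}
Fix a winning strategy for Builder. We construct a tree $W$ of finite plays that
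are consistent with this strategy and end in a type. The root is the play
consisting of $\Gamma_0$ alone. For $w\in W$, let $(H_w,f_w)$ be Builder's next
move. For each $\dia g$-vertex $m$ and each $[g]$-vertex $m'$ in $H_w$, fix a
greedy challenge on this pair, and add the resulting extension $w(m,m')$ of $w$
to $W$. For such vertices, put
\begin{align*}
N_w(m)&=\{w(m,m')\mid m'\in H_w\text{ is a $[g]$-vertex}\},\\
N_w(m')&=\{w(m,m')\mid m\in H_w\text{ is a $\dia g$-vertex}\}.
\end{align*}
These sets are also defined, and empty, if there is no matching partner.

Each $N_w(m)$ meets each $N_w(m')$. So by Lemma~\ref{lem:pairs} we can define
monotone maps $E_g$ such that $w\in E_g(N_w(m))$ for all $\dia g$-vertices
$m\in H_w$ and $w\in E_g^d(N_w(m'))$ for all $[g]$-vertices $m'\in H_w$. Let an
atom $p$ be true at $w$ iff $H_w$ contains a $p$-vertex.

We show that every $v\in H_w$ holds at $w$. This suffices, because $v_G$ belongs
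to every $H_w$ and $v_0$ belongs to the set chosen at the root. At a position
$(v,w)$ with $v\in H_w$, let Angel follow $f_w$ if $v$ is a $\lor$-vertex, and
pick $N_w(v)$ if $v$ is a modal vertex. This preserves the condition
$v\in H_w$. For modal vertices, the reason is that the child of $v$ is a
component of the last type of every $w'\in N_w(v)$. So Angel can always move,
and she wins at all childless vertices that are reached.

If an infinite play eventually stays at one state, then it eventually follows a
local graph, and its top is even by condition~\ref{it:cycle}. Otherwise, it
follows an infinite branch of $W$. This branch is a play of the elimination game
that Builder wins and in which all challenges are greedy. After its first modal
step, the evaluation play splits into segments, each leading from some $a_i^t$
through the local graph to some $m_j^t$ and followed by a move to $a_j^{t+1}$.
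These segments form a path in the trace graph with the same top as the
evaluation play. If this top were odd, then Refuter would win the branch by
Lemmas~\ref{lem:greedy} and~\ref{lem:colours}. So it is even.
\end{proof}

\noindent
By determinacy and Lemmas~\ref{lem:certificate}, \ref{lem:sound}
and~\ref{lem:complete}, Algorithm~\ref{alg:elim} accepts exactly the
unsatisfiable inputs. With Lemma~\ref{lem:time} and
Fact~\ref{fact:translation}, this proves the upper bound.

\begin{theorem}[Upper bound]\label{thm:upper}
Satisfiability under global assumptions is in $\Pi_2^p$ for parity formulae, and
hence for game logic and for the monotone $\mu$-calculus.
\end{theorem}

\noindent
If there are few priorities, we can guess Builder's strategy instead.

\begin{corollary}\label{cor:np}
For every fixed bound on the alternation depth, satisfiability under global
assumptions is \NP-complete in both logics.
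\end{corollary}
\begin{proof}
Hardness is inherited from propositional logic. For membership, note that $K$,
and hence the number of colours, is bounded by a constant. By
Fact~\ref{fact:games}.\ref{it:lar}, if Builder wins, then she wins with memory
of constant size. Guess the memory update function and a table that assigns
local choices to pairs of a type and a memory state. The table determines a
coloured graph of polynomial size on these pairs. It describes a winning
strategy iff every reachable pair is assigned a local choice for its type, and
no reachable cycle has an odd maximum in some coordinate. Both conditions can be
tested in polynomial time.
\end{proof}

\section{The Lower Bound}\label{sec:lower}

We reduce from the truth problem for formulae
$\forall x_1\dots x_n\,\exists y_1\dots y_k\,\Phi$, where $n\ge1$ and $\Phi$ is
Boolean. We regard the variables as atoms. The formula we construct will force
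every assignment to the $x_i$ to occur at some state satisfying~$\Phi$.

Let $\mathsf{Lit}=\{x_1,\neg x_1,\dots,x_n,\neg x_n\}$. Choose Boolean formulae
$T_\ell$ of polynomial size over fresh atoms, one for each
$\ell\in\mathsf{Lit}$, that are satisfiable, pairwise exclusive and jointly
exhaustive. The \emph{tag} of a state is the unique $\ell$ such that $T_\ell$
holds there. Following~\cite{CHP07}, define two priority maps on tags:
\[
\rho_1(x_i)=\rho_2(\neg x_i)=2i,\qquad \rho_1(\neg x_i)=\rho_2(x_i)=2i-1 .
\]
They have the following property.
\begin{itemize}
\item[($*$)] Let $i$ be the largest index that occurs infinitely often in an
infinite sequence of tags. The sequence has even top under both $\rho_1$ and
$\rho_2$ iff both $x_i$ and $\neg x_i$ occur infinitely often.
\end{itemize}

We first express a parity condition on tags in game logic. Let $\delta$ be an
iteration-free game and $\rho\colon\mathsf{Lit}\to\{1,\dots,2n\}$. Put
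$P_j=\bigvee_{\rho(\ell)=j}T_\ell$ and $P_{\le j}=\bigvee_{i\le j}P_i$. Define
$L_0=\bot?$ and, for $1\le j\le 2n$,
\[
B_j=(P_j?;\delta)\cup((\neg P_j)?;L_{j-1}),\qquad
L_j=\begin{cases}
(P_{\le j}?;B_j)^*;(\neg P_{\le j})? & \text{if $j$ is odd,}\\
(P_{\le j}!;B_j)^\times;(\neg P_{\le j})! & \text{if $j$ is even.}
\end{cases}
\]
In both cases, $L_j$ is the loop `while $P_{\le j}$ do $B_j$'; the cases differ
in who loses if the loop runs forever. Put
$\mathsf{Win}(\delta,\rho)=\dia{L_{2n}}\bot$. This formula has polynomial size,
since $L_{j-1}$ occurs only once in~$L_j$.

In a given model, let $\mathcal G(\delta,\rho)$ be the following parity game. At
a state $w$, Angel picks $U$ with $w\in\Sem\delta(U)$, and Demon picks the next
state from~$U$. The priority of a state is the value of $\rho$ on its tag.

\begin{lemma}\label{lem:loop}
$\mathsf{Win}(\delta,\rho)$ holds at $w$ iff Angel wins
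$\mathcal G(\delta,\rho)$ from~$w$.
\end{lemma}
\begin{proof}
We inspect the evaluation game. Let $h_j$ be the iteration vertex of $L_j$. It
is the vertex at which $L_j$ is entered and the continuation of $B_j$. For
$j<2n$, the continuation of $L_j$ is $h_{j+1}$. Consider a position $(h_j,w')$
where $w'$ has priority $e$. Unless one of the players makes a move that loses
at a Boolean test, play proceeds
\begin{itemize}
\item to $(h_{j+1},w')$ if $e>j$;
\item to $(h_{j-1},w')$ if $e<j$;
\item to $(\delta\triangleright h_j,w')$ if $e=j$.
\end{itemize}
Since $\delta$ is iteration-free, play in $\delta$ is finite. Angel can force it
to end in a win for her or at a position $(h_j,w'')$ with $w''\in U$ iff
$w'\in\Sem\delta(U)$. So passing through $\delta$ amounts to one round of
$\mathcal G(\delta,\rho)$.

Between a round played from a state of priority $e$ and the next round, played
from a state of priority $e'$, the play visits exactly those $h_j$ with $j$
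between $e$ and $e'$ inclusive. The outermost iteration vertex visited
infinitely often is therefore $h_e$, where $e$ is the top of the priorities of
the states. It comes from ${}^\times$ iff $e$ is even.
\end{proof}

\noindent
Using a single atomic game $g$, we now put
\[
\delta_1=\Phi?\,;\bigcap_{\ell\in\mathsf{Lit}}(\ell!\,;g\,;T_\ell?),\qquad
\delta_2=g^d,\qquad
\chi_\Phi=\mathsf{Win}(\delta_1,\rho_1)\land\mathsf{Win}(\delta_2,\rho_2).
\]
Thus $w\in\Sem{\delta_1}(U)$ iff $w$ satisfies $\Phi$ and
$w\in E_g(\Sem{T_\ell}\cap U)$ for every $\ell\in\mathsf{Lit}$ that is true
at~$w$.

\begin{lemma}\label{lem:all-assignments}
If $\chi_\Phi$ holds at some state of a model, then for every assignment
$\alpha$ to $x_1,\dots,x_n$, the model has a state that satisfies $\Phi$ and
agrees with~$\alpha$.
\end{lemma}
\begin{proof}
Let $\chi_\Phi$ hold at $w_0$, and suppose that there is no such state for
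$\alpha$. By Lemma~\ref{lem:loop}, Angel has winning strategies from $w_0$ in
$\mathcal G(\delta_1,\rho_1)$ and $\mathcal G(\delta_2,\rho_2)$. We construct a
sequence $w_0,w_1,\dots$ that is consistent with both.

Given $w_0,\dots,w_t$, let $U_1$ and $U_2$ be the sets that the two strategies
pick. Since $w_t\in\Sem{\delta_1}(U_1)$, the state $w_t$ satisfies $\Phi$. So
some $\ell\in\mathsf{Lit}$ is true at $w_t$ and false under $\alpha$. We have
$w_t\in E_g(\Sem{T_\ell}\cap U_1)$ and $w_t\notin E_g(W\setminus U_2)$. By
Lemma~\ref{lem:pairs}, we can pick
$w_{t+1}\in\Sem{T_\ell}\cap U_1\cap U_2$.

All tags after the first are false under $\alpha$, so no variable occurs
infinitely often with both signs. By~($*$), Angel loses one of the two plays, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:cube}
If $\forall x_1\dots x_n\,\exists y_1\dots y_k\,\Phi$ is true, then $\chi_\Phi$
is satisfiable.
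\end{lemma}
\begin{proof}
Take as states all pairs $(\alpha,\ell)$ of an assignment $\alpha$ to
$x_1,\dots,x_n$ and a literal $\ell\in\mathsf{Lit}$. Interpret the atoms at
$(\alpha,\ell)$ so as to extend $\alpha$ and satisfy $\Phi\land T_\ell$. For
$1\le i\le n$, the \emph{$i$-th successor} of $(\alpha,\ell)$ is
$(\alpha',\ell')$, where $\alpha'$ is $\alpha$ with $x_i$ flipped and $\ell'$ is
the literal over $x_i$ that is true under $\alpha$. Let $w\in E_g(U)$ iff some
successor of $w$ is in~$U$.

In both parity games, Angel always picks the set of all successors. This is
legal for $\delta_2$ because no successor lies outside this set. It is legal for
$\delta_1$ because $\Phi$ holds and each literal that is true at the current
state is the tag of a successor. Along any resulting play, $x_i$ is flipped
exactly when a state with tag $x_i$ or $\neg x_i$ is entered, so these two tags
alternate from the first step on. By~($*$), Angel wins both games, and by
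Lemma~\ref{lem:loop}, $\chi_\Phi$ holds at every state.
\end{proof}

\noindent
So $\chi_\Phi$ is satisfiable iff the quantified formula is true. The reduction
also yields a $\mu$-calculus formula of polynomial length. Indeed,
$\mathsf{Win}(\delta,\rho)$ is equivalent to $\theta_{2n}$, where
$\theta_0=\bot$ and
\[
\theta_j=\eta_j z_j.\;(\neg P_{\le j}\land z_{j+1})\lor
(P_j\land\dia\delta z_j)\lor(P_{\le j-1}\land\theta_{j-1}).
\]
Here $z_{2n+1}=\bot$, the binder $\eta_j$ is $\mu$ for odd $j$ and $\nu$ for even
$j$, and $\dia{\delta_1}z$ and $\dia{\delta_2}z$ unfold into modal formulae of
polynomial length. Together with Theorem~\ref{thm:upper}, this gives our main
result.

\begin{theorem}[Complexity of game logic]\label{thm:main}
In game logic and in the monotone $\mu$-calculus, satisfiability is
$\Pi_2^p$-complete, with or without global assumptions. Validity is
$\Sigma_2^p$-complete. Hardness holds already for one atomic game and Boolean
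tests.
\end{theorem}

\begin{rem}
By Lemmas~\ref{lem:all-assignments} and~\ref{lem:cube}, the formula $\chi_\top$
has size polynomial in $n$ and is satisfiable, but only in models with at least
$2^n$ states. So game logic does not have polynomial-size models, regardless of
any complexity-theoretic assumption.
\end{rem}

\begin{rem}
Models are sometimes required to satisfy $E_g(W)=W$ and
$E_g(\emptyset)=\emptyset$. Theorem~\ref{thm:main} holds for this semantics too.
The requirement is expressed by the global assumption
$\dia g\top\land\dia{g^d}\top$, and the model in Lemma~\ref{lem:cube} satisfies
it.
\end{rem}

\section{The Universal Modality}\label{sec:univ}

We now add formulae $\univ\psi$, which hold at a state iff $\psi$ holds at all
states. In the $\mu$-calculus, $\psi$ is required to be closed and
$\neg\univ\psi$ is also allowed. The universal modality reduces to global
assumptions by guessing truth values (cf.~\cite{GorankoPassy92}); we use the
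form of this reduction given in~\cite[Section~3]{KPS}. The guess costs nothing
at the level of \NP{} or \ExpTime, but here it adds a level of the polynomial
hierarchy.

\begin{theorem}\label{thm:univ}
In game logic and in the monotone $\mu$-calculus with the universal modality,
satisfiability is $\Sigma_3^p$-complete. For every fixed alternation depth, it
is \NP-complete.
\end{theorem}
\begin{proof}
Let $\univ\psi_1,\dots,\univ\psi_m$ be the universal subformulae of $\phi$. For
$I\subseteq\{1,\dots,m\}$, let $\xi[I]$ arise from a formula $\xi$ by replacing
each outermost $\univ\psi_i$ with $\top$ if $i\in I$, and with $\bot$ otherwise.
We claim that $\phi$ is satisfiable iff, for some $I$, each of the formulae
$\phi[I]$ and $\neg\psi_i[I]$ for $i\notin I$ is satisfiable under the global
assumption $\bigwedge_{i\in I}\psi_i[I]$.

Given a model of $\phi$, let $I$ index the universal subformulae that are true
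in it. Conversely, form the disjoint union of the witnessing models, where a
state $w$ of the component $W'$ lies in $E_g(U)$ iff it lies in
$E'_g(U\cap W')$. All constructs other than $\univ$, including fixpoints, are
computed componentwise. By induction on the nesting of $\univ$, the formula
$\univ\psi_i$ is true in the union iff $i\in I$, so the union satisfies $\phi$
at some state. This proves the claim. Guessing $I$ and applying
Theorem~\ref{thm:upper} or Corollary~\ref{cor:np} gives the upper bounds.

For $\Sigma_3^p$-hardness, given
$\exists u_1\dots u_l\,\forall x_1\dots x_n\,\exists y_1\dots y_k\,\Phi$, take
\[
\chi_\Phi\land\bigwedge_{i=1}^{l}(\univ u_i\lor\univ\neg u_i).
\]
In a model of this formula, the atoms $u_i$ have the same values at all states.
By Lemma~\ref{lem:all-assignments}, these values witness the outer quantifier
block. Conversely, given witnessing values, use the model of
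Lemma~\ref{lem:cube} with the $u_i$ constantly set to them.
\end{proof}

\section{Conclusions}

We have shown that satisfiability in game logic and in the monotone
$\mu$-calculus is $\Pi_2^p$-complete, that it is \NP-complete at every fixed
alternation depth, and that the universal modality raises it to $\Sigma_3^p$.
In particular, game logic is easier than PDL unless the polynomial hierarchy
equals \ExpTime. The upper bound rests on type elimination by one-step checks,
extended to cyclic eliminations by the greedy selection lemma.

Two questions remain for future work. The selection lemma uses width two, and we
do not know the complexity of fixpoint logics in which each successor must serve
a larger but bounded number of formulae. Also, eliminations are proofs of
unsatisfiability with a simple cyclic structure. It would be interesting to know
whether they can be turned into derivations in Parikh's axiom system.

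\end{document}
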